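\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}

\title[Open Richardson varieties and column operations]
{Class groups of open Richardson varieties in the Grassmannian, by column operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\base}{\mathbb{K}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\pc}{\Delta}
\newcommand{\lowercell}{\mathring{X}_\beta}
\newcommand{\uppercell}{\mathring{X}^\gamma}
\newcommand{\openrich}{\mathring{X}_\beta^\gamma}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Levinson and Purbhoo that open Richardson varieties in the Grassmannian have trivial divisor class group. An elementary column operation shows that the coordinate ring, with some indeterminates adjoined, is a localization of a polynomial ring. The argument is the same over a field, over the integers, and over any Noetherian unique factorization domain.
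\end{abstract}

\maketitle

%%%%%%%%%%%%%
\section{Introduction}

Let $\base$ be a Noetherian unique factorization domain, for instance a field or $\ZZ$. This note gives an elementary proof of the following statement.

\begin{theorem}
\label{thm:main}
Every open Richardson variety $\openrich \subseteq \Gr(k,n)$ over $\base$ has divisor class group $\Cl(\openrich) = 0$.
\end{theorem}

For fields and for $\ZZ$, this is the main theorem of Levinson and Purbhoo \cite{LP}. They invert $k-1$ Pl\"ucker coordinates, parameterize the resulting open set using an $LU$ decomposition, and apply Nagata's criterion. Most of the work goes into showing that each of these coordinates is a unit or a prime. This takes the Pl\"ucker relations, a computation in Bruhat order, and the integrality of positroid varieties \cite{KLS}. A further argument passes from $\mathbb{Q}$ to $\ZZ$.

Analogous results have since been obtained for open Richardson varieties in a complete flag variety $G/B$. Over $\mathbb{C}$, their coordinate rings are unique factorization domains (see \cite{CGGLSS} and \cite[Proposition 3.7]{BY}), and their Chow groups vanish in positive codimension (see \cite{Hlavinka} and \cite[\S3]{Chow}). The shortest argument of this kind that we know is the one in \cite{Chow}. It lets one of the two reference flags move, and trivializes the resulting incidence variety using a section of $G \to G/B$ over a Schubert cell. This identifies the product of the open Richardson variety and a maximal unipotent subgroup of $G$ with an open subset of an affine space.

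We also show that a product of $\openrich$ with an affine space is open in an affine space. However, we need no auxiliary variety and no trivialization, because the product is already present in the matrix entries of one chart of the Grassmannian.

\begin{figure}[ht]
\centering
\[
\begin{bmatrix}
 y & 1 & x & 0 & x & x & 0 & x & x \\
 y & 0 & y & 1 & x & x & 0 & x & x \\
 y & 0 & y & 0 & y & y & 1 & x & x
\end{bmatrix}
\]
\caption{The chart $U_\beta \subseteq \Gr(3,9)$ for $\beta = \{2,4,7\}$. Each $x$ and each $y$ stands for a separate coordinate.}
\label{fig:chart}
\end{figure}

Consider the chart $U_\beta$, as in Figure~\ref{fig:chart}. The Schubert cell $\lowercell$ is the locus where the $y$-entries vanish. Any one $y$-entry can be changed at will by adding a multiple of a pivot column to a column on its left, and such operations preserve the opposite cell $\uppercell$. So membership in $\uppercell$ does not depend on the $y$-entries, and
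\begin{equation}
\label{eqn:product}
   \uppercell \cap U_\beta \;\cong\; \openrich \times \Aff^m ,
\end{equation}
where $m$ is the number of $y$-entries. The left side is open in the affine space $\uppercell$, and Theorem~\ref{thm:main} follows.

The decomposition \eqref{eqn:product} is not new. It is the Grassmannian form of a lemma of Kazhdan and Lusztig \cite[Lemma A.4]{KL}. Versions of that lemma are used to study singularities of Richardson varieties in \cite{KWY} (compare \cite{KrL} for the Grassmannian), and are a main tool in \cite{BY}. The general lemma rests on factoring a unipotent group. The point of this note is that the case we need comes down to a column operation, valid over any ring, and that it replaces all the steps of \cite{LP} listed above. None of these earlier results is assumed below. The only fact we use about the Grassmannian is the description of its standard charts.

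%%%%%%%%%%%%%
\section{Charts and cells in the Grassmannian}

The letters $\alpha, \beta, \gamma$ denote $k$-element subsets of $\{1, \dots, n\}$, with elements listed as $\alpha(1) < \dots < \alpha(k)$. We write $\alpha \leq \alpha'$ when $\alpha(i) \leq \alpha'(i)$ for every $i$. Exchanging an element of $\alpha$ for a larger number outside $\alpha$ makes $\alpha$ strictly larger in this order.

By a \emph{matrix} we mean a $k \times n$ matrix $M$ over an arbitrary commutative $\base$-algebra $T$. Since $T$ is arbitrary, our statements about matrices are statements about functors of points, and hence about schemes. Let $M_\alpha$ be the submatrix in columns $\alpha$, and put $\pc_\alpha(M) = \det M_\alpha$. If one of these minors is invertible, the row span of $M$ is a $T$-point of $\Gr(k,n)$, with Pl\"ucker coordinates $\pc_\alpha(M)$. This identifies the affine space of matrices satisfying $M_\alpha = I$ with the \emph{standard chart} $U_\alpha \subseteq \Gr(k,n)$, the open subscheme where $\pc_\alpha$ is invertible (see e.g.\ \cite[\S III.2.7]{EH}).

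Fix $\beta \leq \gamma$. As in \cite{LP}, the \emph{Schubert cell} and the \emph{opposite Schubert cell} are the closed subschemes
\begin{align*}
  \lowercell &= \{\pc_\alpha = 0 \text{ for all } \alpha \ngeq \beta\} \subseteq U_\beta ,\\
  \uppercell &= \{\pc_\alpha = 0 \text{ for all } \alpha \nleq \gamma\} \subseteq U_\gamma ,
\end{align*}
and the \emph{open Richardson variety} is the scheme-theoretic intersection $\openrich = \lowercell \cap \uppercell$. We say that a matrix \emph{lies in} one of these schemes if its row span does. For example, $M$ lies in $\uppercell$ when $\pc_\gamma(M)$ is invertible and $\pc_\alpha(M) = 0$ for all $\alpha \nleq \gamma$.

Both $\openrich$ and $\uppercell \cap U_\beta$ are obtained from the affine space $U_\beta$ by imposing equations and inverting $\pc_\gamma$. We may therefore write
\[
   \openrich = \operatorname{Spec} R ,
   \qquad
   \uppercell \cap U_\beta = \operatorname{Spec} S ,
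\]
with $R$ and $S$ Noetherian. The spectrum of a Noetherian unique factorization domain has trivial class group \cite[Proposition II.6.2]{Hartshorne}, so Theorem~\ref{thm:main} is a consequence of the next proposition.

\begin{proposition}
\label{prop:ufd}
The ring $R$ is a unique factorization domain.
\end{proposition}

In place of Nagata's criterion we use the following familiar fact.

\begin{lemma}
\label{lem:polynomial}
If a polynomial ring $A[y_1, \dots, y_m]$ is a unique factorization domain, then so is $A$.
\end{lemma}

\begin{proof}
The subring $A$ is a domain, so degrees add under multiplication. Hence every factor of a non-zero element of $A$ lies in $A$. The two rings therefore have the same units, and a non-zero element of $A$ has the same factorizations in both.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ufd}]
We check below that $S$ is a unique factorization domain (Corollary~\ref{cor:S}) and that $S \cong R[y_1, \dots, y_m]$ (Theorem~\ref{thm:product}). Now apply Lemma~\ref{lem:polynomial}.
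\end{proof}

%%%%%%%%%%%%%
\section{Echelon forms}

This section recalls the usual coordinates on Schubert cells. We include the proof to make clear that it works over any ring.

Say that a matrix $M$ \emph{starts at} $\beta$ if, for each $i$, we have $M_{i,\beta(i)} = 1$ and $M_{i,j} = 0$ for $j < \beta(i)$. Say that $M$ \emph{ends at} $\gamma$ if, for each $i$, we have $M_{i,\gamma(i)} = 1$ and $M_{i,j} = 0$ for $j > \gamma(i)$.

\begin{lemma}
\label{lem:echelon}
Let $M$ be a matrix.
\begin{enumerate}[(i)]
\item If $M$ starts at $\beta$, it lies in $\lowercell$. The converse holds if $M_\beta = I$.
\item If $M$ ends at $\gamma$, it lies in $\uppercell$. The converse holds if $M_\gamma = I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $M$ starts at $\beta$. Then $M_\beta$ is unitriangular, so $\pc_\beta(M) = 1$. If $\alpha \ngeq \beta$, choose $i$ with $\alpha(i) < \beta(i)$. The first $i$ columns of $M_\alpha$ vanish outside the first $i-1$ rows, so $\pc_\alpha(M) = 0$.

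Conversely, suppose $M$ lies in $\lowercell$ and $M_\beta = I$, and let $j < \beta(i)$. If $j \in \beta$, then $M_{i,j} = 0$ because $M_\beta = I$. Otherwise, exchanging $\beta(i)$ for $j$ turns $\beta$ into a set $\alpha < \beta$, and $M_{i,j} = \pm \pc_\alpha(M) = 0$.

This proves (i). Reversing the order of the rows and of the columns gives (ii).
\end{proof}

\begin{corollary}
\label{cor:S}
The ring $S$ is a unique factorization domain.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:echelon}(ii), $\uppercell$ is a coordinate subspace of the affine space $U_\gamma$. Thus $S$ is the localization at $\pc_\beta$ of a polynomial ring over $\base$, and is a unique factorization domain provided that $S \neq 0$. Take the matrix with $1$ in all positions $(i, \beta(i))$ and $(i, \gamma(i))$, and $0$ elsewhere. Since $\beta \leq \gamma$, it starts at $\beta$ and ends at $\gamma$. It therefore gives a $\base$-point of $\operatorname{Spec} S$, so $S \neq 0$.
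\end{proof}

%%%%%%%%%%%%%
\section{Column operations}

It remains to prove \eqref{eqn:product}. We first check that leftward column operations preserve the opposite cell.

\begin{lemma}
\label{lem:column}
Let $j < l$ and $t \in T$. If $M$ lies in $\uppercell$, then so does the matrix obtained by adding $t$ times column $l$ to column $j$.
\end{lemma}

\begin{proof}
The minor $\pc_\alpha$ can change only if $j \in \alpha$ and $l \notin \alpha$. In that case it changes by $\pm t \pc_{\alpha'}(M)$, where $\alpha' > \alpha$ is obtained by exchanging $j$ for $l$. If $\alpha = \gamma$ or $\alpha \nleq \gamma$, then $\alpha' \nleq \gamma$, so $\pc_{\alpha'}(M) = 0$. Hence none of the minors in the definition of $\uppercell$ changes.
\end{proof}

Let $D = \{(i,j) \mid j < \beta(i),\ j \notin \beta\}$ be the set of positions of the $y$-entries in Figure~\ref{fig:chart}, and let $m = |D|$. For a matrix $M$ with $M_\beta = I$, let $y(M) \in T^m$ be the list of its entries in these positions, and let $M^0$ be the result of replacing those entries by zero.

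\begin{theorem}
\label{thm:product}
The map $M \mapsto (M^0, y(M))$ is an isomorphism from $\uppercell \cap U_\beta$ to $\openrich \times \Aff^m$. Hence $S \cong R[y_1, \dots, y_m]$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:echelon}(i), $\lowercell$ is the coordinate subspace $y(M) = 0$ of $U_\beta$. So the formula defines an isomorphism $U_\beta \to \lowercell \times \Aff^m$, and we must show that $M$ lies in $\uppercell$ if and only if $M^0$ does.

Let $(i,j) \in D$. Column $\beta(i)$ of $M$ is the $i$th standard basis vector. Adding $t$ times this column to column $j$ therefore adds $t$ to $M_{i,j}$ and changes nothing else. Operations of this kind lead from $M$ to $M^0$, and from $M^0$ back to $M$. Since $j < \beta(i)$, Lemma~\ref{lem:column} applies to each of them.
\end{proof}

This completes the proof of Proposition~\ref{prop:ufd} and of Theorem~\ref{thm:main}.

%%%%%%%%%%%%%
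\section{Remarks}

As an illustration of Theorem~\ref{thm:product}, take $\beta = \{1,2,4\}$ and $\gamma = \{3,5,6\}$ in $\Gr(3,6)$. The chart $U_\beta$ consists of the matrices
\[
\begin{bmatrix}
 1 & 0 & a & 0 & p & q \\
 0 & 1 & b & 0 & r & s \\
 0 & 0 & y & 1 & c & d
\end{bmatrix} .
\]
Such a matrix lies in $\uppercell$ when $\pc_{456} = ps - qr$ vanishes and
\[
   \pc_{356} = f + y(ps-qr), \qquad f = a(rd - sc) - b(pd - qc),
\]
is invertible. Given the first condition, the second does not involve $y$. Thus $S = R[y]$, where
\[
   R = \base[a,b,c,d,p,q,r,s][f^{-1}] / \langle ps - qr \rangle .
\]
Unique factorization is not evident from this presentation. It becomes evident when $S$ is written in the coordinates of the other chart, $U_\gamma$.

Levinson and Purbhoo work with the homogeneous coordinate ring of the closed Richardson variety, localized at $\pc_\beta$ and $\pc_\gamma$. This graded ring has degree zero part $R$ and contains the unit $\pc_\beta$ in degree one, so it is the Laurent polynomial ring $R[\pc_\beta^{\pm 1}]$. It is therefore a unique factorization domain too, which recovers \cite[Proposition 2]{LP}. Note also that we never assumed $\openrich$ to be reduced, irreducible, or (over $\ZZ$) free of torsion. These properties follow from Proposition~\ref{prop:ufd}.

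Finally, over a field, \eqref{eqn:product} shows that all Chow groups of $\openrich$ vanish in positive codimension, by the same reasoning as in \cite[\S3]{Chow}. Indeed, taking a product with $\Aff^m$ does not change the Chow group in a given codimension, and the Chow groups of an affine space surject onto those of any open subscheme \cite[Theorem 3.3(a) and Proposition 1.8]{Fulton}.

%%%%%%%%%%%%%
\end{document}
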